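\documentclass[10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\Prob}{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Lat}{\epsilon\mathbb{Z}^n}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\zetav}{\boldsymbol{\zeta}}
\newcommand{\Mv}{\mathbf{M}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}

\begin{document}

\title{Chained Control Codes and the Sum Capacity of Gaussian Broadcast Channels with Feedback and Many Receivers}
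\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum capacity of the additive white Gaussian noise broadcast channel with feedback, independent unit-variance noises, and arbitrarily many receivers is determined in closed form, up to an error that decays exponentially in the rate. If $P^*(R)$ is the least power with which a sum rate of $R\ge 1/2$ nats can be approached, it is shown that $\sqrt{1+P^*(R)}$ lies between $e^{R-1/2}/\sqrt{2R}$ and this quantity plus one. Equivalently, the sum capacity at power $P$ is the larger root of $e^{2R-1}=2RP$ up to $O(P^{-1/2})$, which fixes its high-power expansion to all orders in $1/\log P$. The converse holds for every code and every number of receivers. The code that meets it stabilizes an unstable linear system, as does the LQG code of Ardestanizadeh, Minero, and Franceschetti, but it serves many groups of receivers in a chain and chooses, in each block, a group whose noise was favorable. It follows that at high rates the best linear-feedback code needs $e$ times the minimum power, and that duality with the multiple access channel fails by the same factor.
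\end{abstract}

\section{Introduction}

Suppose that a sender has an independent message for each of $k$ receivers, that each receiver observes the transmitted signal in its own additive white Gaussian noise (AWGN), and that all channel outputs are returned to the sender. Dueck~\cite{Dueck} found that feedback can enlarge the capacity region of a broadcast channel (BC), and Ozarow and Leung~\cite{OL} showed that it does so for the AWGN-BC with independent noises. Their code was extended by Kramer~\cite{Kramer} and improved by Elia~\cite{Elia}. Ardestanizadeh, Minero, and Franceschetti~\cite{AMF} then derived a code for $k$ receivers from linear quadratic Gaussian (LQG) control, and asked whether it achieves the sum capacity. It is optimal among linear-feedback codes~\cite{BSW}. However, for fixed power its sum rate stays bounded as $k$ grows, whereas the upper bound of~\cite{OL,Kramer} tends to infinity. These results leave even the order of the sum capacity open when the receivers are many.

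In this paper we determine that sum capacity up to an exponentially small error. Let $P^*(R)$ be the least power with which sum rate $R$ can be approached when the noises are independent with unit variance and $k$ is unrestricted. We prove that for every $R\ge 1/2$ nats,
\begin{equation}\label{main}
\frac{e^{R-1/2}}{\sqrt{2R}}\;\le\;\sqrt{1+P^*(R)}\;\le\;\frac{e^{R-1/2}}{\sqrt{2R}}+1 .
\end{equation}
Thus the amplitude that must reach each receiver is known to within one standard deviation of the noise. For instance, $P^*(5)$ lies between $809$ and $868$, while the LQG code needs power above $2202$.

First, we construct a code, which we call the {\it chained code}. The receivers are divided into groups, and each group drives an unstable linear system with its channel outputs. In the LQG code the channel input is the control signal for this system. Here the control is a digital correction that is delivered afterward, so the input is free to carry the correction owed to the group served just before. One long chain of blocks then delivers all the corrections. Because the input no longer depends on the group being served, the sender can choose that group {\it after} seeing the noise, and this choice saves a factor $e$ in power. Decoding the chain requires receivers to know something about the states of other groups. We show that with sufficiently many receivers this knowledge can be supplied at negligible cost, and at every step of the control loop, although the states depend on the noise.

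Next, we prove a converse that does not depend on $k$. Each receiver is compared with one virtual receiver that is less noisy and has no feedback link. The advantage of a true receiver over the virtual one is bounded by the information that future inputs carry about the true receiver's noise. Since the noises are independent, these amounts of information must all fit into the capacity of the single virtual channel.

Finally, we indicate where the ingredients come from. The linear dynamics follow~\cite{SK,Kramer,Elia,AMF}. Serving several receivers with one transmission, after they have overheard data meant for others, is the idea behind~\cite{GT,MAT}. Block-Markov codes that describe fed-back outputs by binning~\cite{WZ} appear in~\cite{SW,VP,WW}. Choosing a receiver with a favorable realization is a form of multiuser diversity~\cite{KH}, applied here to noise that has already occurred, and the way the noise is biased is a discrete Gaussian case of F\"ollmer's minimum-entropy drift~\cite{Follmer}. The converse combines the telescoping identity of Csisz\'ar and K\"orner~\cite{CK}, an auxiliary receiver as in~\cite{GN}, and Borell's reverse hypercontractivity~\cite{Borell}. The last was brought to converse proofs in~\cite{LHV}, and our Lemma~\ref{lemRH} adapts a step in the relay-channel bound of Liu and \"Ozg\"ur~\cite{LO}. For two receivers, the high-power sum capacity was found in~\cite{GLSW}.

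The limits of the result should be stated. The two sides of~\eqref{main} do not coincide, so the exact capacity at a given finite power remains open, and at low rates the chained code does not improve on the LQG code. The code also uses an enormous number of receivers. For a fixed $k$, only the converse applies.

The paper proceeds as follows. Section~\ref{secDef} gives the definitions. Section~\ref{secGroup} studies the control of one group of receivers, and Section~\ref{secCode} assembles the groups into the chained code. Section~\ref{secConv} proves the converse. Section~\ref{secGain} derives~\eqref{main} and compares it with the LQG code and with the multiple access channel. Section~\ref{secCon} concludes.

\section{Definitions}\label{secDef}

At time $i$ the sender transmits $X_i\in\Real$, and receiver $j\in\{1,\ldots,k\}$ observes
\[
Y_{ji}=X_i+Z_{ji}.
\]
The noises $Z_{ji}\sim\N(0,1)$ are independent over $j$ and $i$, and independent of the messages. We write $\Yv_i$ and $\Zv_i$ for the vectors of outputs and noises at time $i$, and $Y_j^n=(Y_{j1},\ldots,Y_{jn})$. The sender learns $\Yv_i$ before time $i+1$. Logarithms are natural, and $\psi(x):=\frac12\log(1+x)$.

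\begin{defn}
A code of length $n$ and rates $(R_1,\ldots,R_k)$ consists of
\begin{enumerate}
\item independent messages $\Mv=(M_1,\ldots,M_k)$, with $M_j$ uniform on $\lceil e^{nR_j}\rceil$ values,
\item encoding maps $X_i(\Mv,\Yv^{i-1})$, $i=1,\ldots,n$, and
\item decoding maps $\hat M_j(Y_j^n)$, $j=1,\ldots,k$.
\end{enumerate}
\end{defn}
The rates are achievable with power $P$ if, for some sequence of codes, $\Prob(\hat M_j\ne M_j\text{ for some }j)\to0$ and $\limsup_n\frac1n\sum_i\E X_i^2\le P$.

\begin{defn}
The sum capacity $C(k,P)$ is the supremum of $\sum_jR_j$ over achievable rates. The many-receiver sum capacity and the minimum power are
\[
C(P):=\sup_k C(k,P),\quad P^*(R):=\inf\{P: C(P)\ge R\}.
\]
\end{defn}

Our code delivers packets to a small random subset of the receivers. It is convenient to describe it in the following terms.

\begin{defn}
A session of length $N$ and power $P$ consists of
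\begin{enumerate}
\item independent packets $W_1,\ldots,W_k$, each uniform on a finite set $\Wc$,
\item an encoder with feedback whose inputs always satisfy $\sum_{i=1}^NX_i^2\le NP$, and
\item decoders $\hat W_j(Y_j^N)\in\Wc\cup\{*\}$, where $*$ means that the receiver abstains.
\end{enumerate}
The encoder and decoders may depend on a common random variable $\Omega$ that is independent of the packets and noises.
\end{defn}

A session need not be reliable to be useful, as the next lemma shows.

\begin{lem}\label{lemSession}
For a session of length $N$ and power $P$, let $n_c=\sum_j\Prob(\hat W_j=W_j)$ and $n_a=\sum_j\Prob(\hat W_j\ne *)$. Then
\[
C(k,P)\ge \frac{n_c\log|\Wc|-n_a\log 2}{N}.
\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{appSession}.
\end{IEEEproof}

\section{Control Approach: One Group of Receivers}\label{secGroup}

Before presenting the code, we examine the linear system attached to a group of $K$ receivers. Fix $R>0$, $v\in(0,1)$, $\epsilon\in(0,1)$, and a power of two $K\ge2$, and let $a=e^{R/K}$. Let $(b_{tj})$ be a $K\times K$ Hadamard matrix, with the row index $t$ read modulo $K$.

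The {\it state} of the group consists of vectors $\ev_1,\ldots,\ev_K\in\Real^n$ kept by the sender. It is updated in steps $t=1,2,\ldots$. Before step $t$, its {\it modes} are
\[
\mv_\tau=\frac1K\sum_{j=1}^K b_{t-\tau,j}\,\ev_j,\qquad \tau=1,\ldots,K,
\]
so that $\ev_j=\sum_\tau b_{t-\tau,j}\mv_\tau$. The {\it mask} $\uv$ is a point of the lattice $\Lat$ nearest to $\mv_K$. We put $\mv_0:=\mv_K-\uv$, and note that $\|\mv_0\|\le\epsilon\sqrt n/2$.

In step $t$, some block $\xv\in\Lat$ is transmitted and receiver $j$ observes $\yv_j=\xv+\zv_j$. With the {\it correction} $\cv:=\xv+\uv$, the new state is
\begin{equation}\label{update}
\ev_j'=a\big(\ev_j+b_{tj}(\yv_j-\cv)\big).
\end{equation}
The rows of $(b_{tj})$ are orthogonal, so the modes before step $t+1$ are
\begin{equation}\label{modes}
\mv'_{\tau+1}=a(\mv_\tau+\zetav_\tau),\qquad \tau=0,\ldots,K-1,
\end{equation}
where $\zetav_\tau=\frac1K\sum_j b_{t-\tau,j}b_{tj}\zv_j$. The entries of the $\zetav_\tau$ are independent $\N(0,1/K)$ variables, and
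\begin{equation}\label{invert}
\zv_j=b_{tj}\sum_{\tau=0}^{K-1}b_{t-\tau,j}\,\zetav_\tau .
\end{equation}
Thus each step resets the oldest mode and lets the others grow. The new state does not depend on $\xv$.

The life of one coordinate of one mode is described by the scalar recursion
\[
\mu_0=0,\qquad \mu_{\tau+1}=a(\mu_\tau+\xi_\tau),\quad \tau=0,\ldots,K-1,
\]
with independent $\xi_\tau\sim\N(0,1/K)$. The variance of $\mu_K$ is
\begin{equation}\label{sK}
s_K=\frac1K\sum_{i=1}^Ka^{2i}\;\longrightarrow\;\frac{e^{2R}-1}{2R}\quad\text{as }K\to\infty .
\end{equation}
The choice $\xv=-\uv$ makes the correction zero and gives a linear code of power about $s_K$. At high rates this is essentially the power of the LQG code.

To do better, we bias the noise. Let $Q$ be the law of $(\xi_0,\ldots,\xi_{K-1})$ whose density with respect to the law above is
\[
v^{-1/2}\exp\big(-(v^{-1}-1)\mu_K^2/(2s_K)\big).
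\]
This is a centered Gaussian law under which $\mu_K$ has variance $V$, and its relative entropy from the unbiased law is $\beta$, where
\[
V:=vs_K,\qquad \beta:=\tfrac12(v-1-\log v).
\]
The density depends on $\xi_0,\ldots,\xi_{\tau-1}$ only through $\mu_\tau$. Hence, under $Q$, the conditional law of $\xi_\tau$ given the past is $\N(-\kappa_\tau\mu_\tau,\nu_\tau)$ for some constants $\kappa_\tau$ and $\nu_\tau>0$. Let $\sigma_\tau^2$ be the variance of $\mu_\tau$ under $Q$, so that $\sigma_0=0$ and $\sigma_K^2=V$. Then
\begin{gather}
\sigma_{\tau+1}^2=a^2\big((1-\kappa_\tau)^2\sigma_\tau^2+\nu_\tau\big),\label{Q1}\\
\kappa_\tau^2\sigma_\tau^2+\nu_\tau\le 1/K,\label{Q2}\\
\frac12\sum_{\tau=0}^{K-1}\big(K\kappa_\tau^2\sigma_\tau^2+K\nu_\tau-1-\log(K\nu_\tau)\big)=\beta.\label{Q3}
\end{gather}
Here~\eqref{Q1} follows from the recursion. The left side of~\eqref{Q2} is the variance of $\xi_\tau$ under $Q$, and the bound holds because the bias adds a positive semidefinite matrix to the inverse covariance. Equation~\eqref{Q3} is the chain rule for relative entropy.

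\begin{defn}
Fix $\delta>0$ and let $\rho:=\sqrt{V+1+\delta}$. A state is {\it regular} if, for all $\tau,\tau'\in\{1,\ldots,K\}$,
\[
\Big|\tfrac1n\langle\mv_\tau,\mv_{\tau'}\rangle-\sigma_\tau^2\,1\{\tau=\tau'\}\Big|\le\epsilon .
\]
The noise $(\zv_1,\ldots,\zv_K)$ is {\it favorable} for a state if the new state~\eqref{update} is regular and $\|\uv-\zv_j\|\le\rho\sqrt n$ for every $j$.
\end{defn}

\begin{lem}\label{lemFav}
For every $\delta>0$ and all sufficiently small $\epsilon$, there is an $n_0$ with the following property. For $n\ge n_0$, at every step and for every regular state, the noise is favorable with probability at least $e^{-n(\beta+\delta)}$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{appFav}.
\end{IEEEproof}

As in~\cite{AMF}, keeping the system bounded conveys its initial state. Each step delivers about $n\log a$ nats to each receiver, and so $nR$ nats to the group.

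\begin{lem}\label{lemDec}
There is a constant $c_0$, not depending on $n$ or $T$, such that for all $n\ge K$ and $T\ge1$ there are offsets $\dv_1,\ldots,\dv_K\in\Real^n$ and a finite set $\Wc\subset\Real^n$ with
\[
\log|\Wc|\ge n(T\log a-c_0)
\]
for which the following hold.
\begin{enumerate}
\item The initial state $\ev_j=\dv_j+W_j$ is regular for all $W_1,\ldots,W_K\in\Wc$.
\item If the state after $T$ steps is regular, then $W_j$ is determined by the $T$ pairs $(\yv_j,\cv)$ used in those steps.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Choose the offsets so that their modes are orthogonal with squared norms $n\sigma_\tau^2$. If all $\|W_j\|\le r\sqrt n$, adding the packets moves each mode by at most $r\sqrt n$. The first claim therefore holds when $r>0$ satisfies $2r\max_\tau\sigma_\tau+r^2\le\epsilon$.

In a regular state, $\|\ev_j\|\le c_1\sqrt n$ with $c_1=\sum_{\tau=1}^K(\sigma_\tau^2+1)^{1/2}$. Let $\Wc$ be a maximal subset of the ball of radius $r\sqrt n$ whose points are more than $2c_1a^{-T}\sqrt n$ apart. Balls of the latter radius around its points cover the former ball, so $|\Wc|\ge(ra^T/(2c_1))^n$. By~\eqref{update}, the state after $T$ steps is
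\[
a^T\Big(W_j+\dv_j+\sum_{t=1}^Ta^{1-t}b_{tj}\big(\yv_j^{(t)}-\cv^{(t)}\big)\Big).
\]
If it is regular, this locates $W_j$ to within $c_1a^{-T}\sqrt n$, which determines it.
\end{IEEEproof}

\section{Chained Code: AWGN Broadcast Channel with Feedback}\label{secCode}

In this section we run many copies of the system of Section~\ref{secGroup} at once and prove the following.

\begin{thm}\label{thmAch}
If $R>0$, $v\in(0,1)$, and
\begin{equation}\label{achP}
P>e^{v-1}\Big(\frac{e^{2R}-1}{2R}+\frac1v\Big),
\end{equation}
then $C(P)\ge R$.
\end{thm}

The condition has a simple origin. Among about $e^{n\beta}$ groups, one is likely to have favorable noise, and naming it takes $\beta$ nats per symbol. Its receivers then need the correction $\cv$, which lies within about $\sqrt{n(V+1)}$ of their outputs. The name and the correction fit into the next lattice-valued input block if $P>e^{2\beta}(V+1)$, and this becomes~\eqref{achP} as $K\to\infty$.

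\subsection{Code Design Based on Recruitment and Chaining}

By~\eqref{sK} and $e^{2\beta}=e^{v-1}/v$, we can choose $K$, then $\delta$, and then $\epsilon$, so that Lemma~\ref{lemFav} holds and
\begin{equation}\label{fit}
(\rho+\epsilon/2)\,e^{\beta+4\delta}<\sqrt P-\epsilon/2 .
\end{equation}
Fix integers $T>c_0/\log a$, $A>T$, and $G\ge2$. All of these stay fixed as $n\to\infty$. Take $\Wc$ and the offsets from Lemma~\ref{lemDec}, and let
\[
L=\lceil e^{n(\beta+2\delta)}\rceil .
\]

A {\it pool} consists of $AL$ groups, each with $K$ {\it seats}. There are $G^T$ pools, indexed by the words $w=(w_1,\ldots,w_T)\in\{1,\ldots,G\}^T$. A {\it $t$-line} is a set of $G$ pools that agree in every coordinate except the $t$-th. Step $t$ will be carried out on one $t$-line at a time.

The design uses two lemmas. The first shows that any finite amount of data can be sent in two channel uses, provided that we do not care which receiver gets it.

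\begin{lem}\label{lemRec}
For every finite set $\Dc$ and every $\lambda>0$, there are a number $k_0$ and a way to send $d\in\Dc$ in two channel uses with energy $2P$, as follows. Each of $k_0$ receivers decides from its own two outputs whether to {\it answer}. For every $d$, the expected number that answer is at most $\lambda+1$. With probability at least $1-e^{-\lambda}-1/\lambda$, some receiver answers and the one of smallest index decodes $d$ correctly.
\end{lem}
\begin{IEEEproof}
Map $\Dc$ to equally spaced points on the circle of radius $\sqrt{2P}$ in $\Real^2$. Given that an output pair has norm $r$, the angle $\varphi$ between it and the input has density proportional to $\exp(r\sqrt{2P}\cos\varphi)$. This law concentrates at zero as $r\to\infty$. Hence there is an $r_0$ such that, for all $r\ge r_0$, decoding to the nearest angle fails with probability at most $1/\lambda$. Let a receiver answer when its output has norm at least $r_0$. This has a probability $p>0$ that does not depend on $d$. With $k_0=\lceil\lambda/p\rceil$, we have $k_0p\le\lambda+1$, and no receiver answers with probability $(1-p)^{k_0}\le e^{-\lambda}$.
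\end{IEEEproof}

A receiver recruited in this way can be told anything that is already determined, but nothing that happens later. The second lemma shows that one recruitment nevertheless suffices for all $T$ steps, under the following {\it schedule}. The pools are formed in increasing order of $\sum_tw_tG^t$. After forming a pool, the sender goes through $t=1,\ldots,T$ and carries out step $t$ on every $t$-line that has not yet had it and whose pools have all been formed and have all completed steps $1,\ldots,t-1$.

\begin{lem}\label{lemSched}
Every pool completes all $T$ steps. If $w'$ differs from $w$ only in that $w'_t<w_t$, then at the time $w$ is formed, $w'$ has completed exactly the steps $1,\ldots,t-1$.
\end{lem}
\begin{IEEEproof}
Let $\mathcal P$ be the set of pools that agree with $w'$ in coordinates $t,\ldots,T$. They are all formed before $w$. For each $s<t$, the set $\mathcal P$ is a union of $s$-lines. By induction on $s$, every pool in $\mathcal P$ has completed steps $1,\ldots,t-1$ by the end of the pass that follows the formation of the last pool of $\mathcal P$. Step $t$ of $w'$ must wait for $w$, which lies on its $t$-line. The same induction applied to the set of all pools gives the first claim.
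\end{IEEEproof}

We also need to count lattice points. Let $\Lambda_n$ be the volume of a ball of radius $\sqrt n$ in $\Real^n$, divided by $\epsilon^n$. A cell of $\Lat$ has half-diagonal $\epsilon\sqrt n/2$, so for $r>\epsilon/2$ any ball of radius $r\sqrt n$ contains between $\Lambda_n(r-\epsilon/2)^n$ and $\Lambda_n(r+\epsilon/2)^n$ lattice points. Put
\[
N_1=\lceil e^{n(\beta+3\delta)}\rceil,\qquad N_2=\lceil\Lambda_n(\rho+\epsilon/2)^ne^{n\delta}\rceil,
\]
and call an element of $\{1,\ldots,N_1\}\times\{1,\ldots,N_2\}$ a {\it token}. By~\eqref{fit}, for large $n$ there is an injection $f$ from the tokens into $\{\xv\in\Lat:\|\xv\|^2\le nP\}$. Since $\Lambda_n\le(2\pi e/\epsilon^2)^{n/2}$, the number of tokens is at most exponential in $n$. Hence there is an integer $G_0$, not depending on $n$, $T$, $A$, or $G$, such that an ordinary AWGN code of length $nG_0$ and power $P$ conveys a token with maximal error probability tending to zero.

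The session is now defined as follows.

\begin{enumerate}
\item {\it Forming a pool $w$.} Each seat has its own $k_0$ receivers, used for no other seat. For each seat the sender applies Lemma~\ref{lemRec} with $\lambda=\sqrt n$. The data $d$ lists, for each $t$ and each $w'$ as in Lemma~\ref{lemSched}, the masks for step $t$ of the active groups of $w'$. Active groups always have regular states, so $d$ ranges over a finite set $\Dc$. The sender seats the answering receiver of smallest index, or the first of the $k_0$ receivers if none answers. The packets of the seated receivers give the initial states, as in Lemma~\ref{lemDec}. All groups of the new pool are {\it active}.

\item {\it Step $t$ on a $t$-line.} Number the pools of the line $1,\ldots,G$ according to $w_t$. Each has $(A-t+1)L$ active groups. The step consists of $(A-t)L$ {\it rounds}, and each round serves one group from each pool. An active group not yet served in this step is {\it waiting}, so each pool has at least $L$ waiting groups in every round. The $L$ groups of each pool still waiting at the end cease to be active.

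\item {\it A round.} The common randomness $\Omega$ supplies, independently for each round, a uniform {\it label} in $\{1,\ldots,N_1\}$ for every group of the line, and hash functions $h_1,\ldots,h_G:\Lat\to\{1,\ldots,N_2\}$ with uniform values. All of these labels and values are independent. Let $S_{G+1}$ be a fixed token. For $i=G,G-1,\ldots,1$, in this order, the sender transmits
\[
\xv_i=f(S_{i+1})
\]
in what we call block $i$. From the feedback it finds the first waiting group of pool $i$ whose noise in block $i$ was favorable. It serves this group, that is, it updates the group's state by~\eqref{update} with the correction $\cv_i=\xv_i+\uv_i$, where $\uv_i$ is the group's mask. It then sets
\[
S_i=\big(\text{label of the served group},\;h_i(\cv_i)\big).
\]
The states of all other groups stay unchanged. After block $1$, the token $S_1$ is sent with the ordinary code.

If no waiting group has favorable noise, the sender {\it aborts}. From then on it sends a fixed $d$ in every recruitment, and zeros otherwise.

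\item {\it Decoding a round.} A receiver seated in pool $i$ first decodes $S_1$. For $l=1,\ldots,i-1$ it then recovers $S_{l+1}$ from $S_l$ as follows. The label in $S_l$ identifies the served group of pool $l$, whose mask $\uv_l$ the receiver learned when it was recruited. With $\yv$ denoting its own output in block $l$, it finds the lattice point $\cv_l$ within distance $\rho\sqrt n$ of $\yv+\uv_l$ that has the hash value given in $S_l$. Then $S_{l+1}=f^{-1}(\cv_l-\uv_l)$.

Having reached $S_i$, the receiver compares the label in it with that of its own group. If they agree, it regards itself as served, and finds the lattice point $\cv_i$ within distance $\rho\sqrt n$ of its output in block $i$ that has the hash value given in $S_i$. It gives up the round if any of these searches fails or is ambiguous.

\item {\it Output.} Every receiver that answered in its recruitment acts as if seated. For each step it keeps the pair $(\yv,\cv)$ from the first round in which it regards itself as served, and it estimates its packet by Lemma~\ref{lemDec}. If a pair is missing, it outputs an arbitrary packet. Receivers that did not answer abstain.
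\end{enumerate}

The timing of all transmissions is fixed in advance, and every transmitted block has power at most $P$.

\subsection{Performance of the Chained Code}

{\it Proof of Theorem~\ref{thmAch}:}
Since~\eqref{modes} does not involve $\xv$, the states, the recruitment signals, and the choices of served groups are functions of the packets and noises alone. In particular they are independent of $\Omega$.

Given the past, the noises of the waiting groups in a block are independent. By Lemma~\ref{lemFav}, the sender aborts in a given block with probability at most
\[
\big(1-e^{-n(\beta+\delta)}\big)^L\le\exp(-e^{n\delta}).
\]
There are $O(L)$ blocks, so the probability of an abort tends to zero. If there is none, each pool ends with exactly $(A-T)L$ groups that have been served in all $T$ steps, and their final states are regular.

Fix a seat, and consider the following events for the receiver seated in it, each restricted to the time before an abort.

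{\it Its recruitment fails.} By Lemma~\ref{lemRec}, this has probability at most $e^{-\sqrt n}+1/\sqrt n$.

{\it It regards itself as served in a round in which its group is not served.} The signals of a round depend only on the labels of the served groups, and the receiver does not use its own label to reach $S_i$. Its own label is therefore independent of the label that it reads, whether or not it has decoded correctly. It takes part in fewer than $TAL$ rounds, so this event has probability at most $TAL/N_1\to0$.

{\it It is recruited correctly, but decodes incorrectly a round in which its group is served.} Suppose that its group, in pool $i$ of the line, is served in a given round. This event is independent of $\Omega$ and of the noise after block $i$. We have $\cv_i-\yv=\uv_i-\zv$ in block $i$, and this vector has norm at most $\rho\sqrt n$ because the noise was favorable. In a block $l<i$ we have $\cv_l-\uv_l-\yv=-\zv$. The round is therefore decoded correctly unless one of the following occurs.
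\begin{itemize}
\item The ordinary code for $S_1$ fails. This has probability $o(1)$.
\item In some block $l<i$, the receiver's noise has norm greater than $\rho\sqrt n$. This has probability $o(1)$, since these blocks come after block $i$ and $\rho>1$.
\item For some $l<i$, another group of pool $l$ has the same label as the served one. This has probability at most $GAL/N_1\to0$.
\item For some $l\le i$, another lattice point in the search ball has the same hash value as $\cv_l$. The ball and $\cv_l$ are independent of $h_l$, and the ball contains at most $N_2e^{-n\delta}$ lattice points. So this has probability at most $Ge^{-n\delta}$.
\end{itemize}
A group is served at most once in each step, so the third event also has probability $o(1)$.

These bounds are uniform over the $G^TALK$ seats. If none of the three events occurs and the group completes all $T$ steps, the receiver outputs its own packet by Lemma~\ref{lemDec}. In the notation of Lemma~\ref{lemSession}, therefore,
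\begin{align*}
n_c&\ge G^TLK\,\big(A-T-o(1)\big),\\
n_a&\le G^TALK\,(\sqrt n+1).
\end{align*}
The session spends two channel uses on each seat. For each $t$ there are $G^{T-1}$ lines, each with fewer than $AL$ rounds of length $n(G+G_0)$. Hence
\[
N\le G^TAL\,\big(2K+nT(1+G_0/G)\big).
\]
Apply Lemma~\ref{lemSession} and let $n\to\infty$. Since $K\log a=R$, we obtain
\[
C(P)\ge\frac{1-T/A}{1+G_0/G}\Big(R-\frac{Kc_0}{T}\Big).
\]
Letting $A,G\to\infty$ and then $T\to\infty$ completes the proof. \hfill\IEEEQED

\begin{remark}
The chain never describes the individual noises of a group. They remain in the group's state, where later steps remove them. The receivers that must later cancel their effect on a mask are recruited after it has occurred, which is the purpose of the schedule.
\end{remark}

\section{Virtual Receiver: An Upper Bound for Every $k$}\label{secConv}

We now show that no number of receivers allows a substantially better performance.

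\begin{thm}\label{thmConv}
For all $k$, $P$, and $\gamma>1$,
\[
(1-1/\gamma)\,C(k,P)\le\psi(\gamma P).
\]
\end{thm}

The proof rests on a lemma that bounds the advantage of a noisier observation when its noise is correlated with what else the observer knows.

\begin{lem}\label{lemRH}
Let $(M,U,X,Z)$ be jointly distributed, with $M$ finite valued, $U$ a real vector, $X$ real, and $Z\sim\N(0,1)$. Let $Z_0\sim\N(0,1/\gamma)$ be independent of them, and let $\theta=1-1/\gamma\in(0,1)$. Then
\[
I(M;X+Z|U)-I(M;X+Z_0|U)\le\theta^{-1}I(Z;M,U,X).
\]
\end{lem}
\begin{IEEEproof}
Let $Z_1\sim\N(0,\theta)$ be independent of everything else. Borell's inequality~\cite{Borell} (see also~\cite[Lemma~1]{LO}, with exponents $\theta$ and $0$) states that for every measurable $F:\Real\to[0,1]$,
\begin{equation}\label{borell}
\theta^{-1}\log\E F(Z_0+Z_1)^\theta\le\E\log\E[F(Z_0+Z_1)|Z_0].
\end{equation}
Let $p(m|y,u)$ be the conditional probability mass function of $M$ given $X+Z=y$ and $U=u$. Put $q(m|y,u)=\E p(m|y+Z_1,u)$, which is again a probability mass function in $m$.

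Fix $(m,u,x)$. Let $\pi$ be the conditional law of $Z$ given these values, and let $F(z)=p(m|x+z,u)$. The variational formula for relative entropy, followed by~\eqref{borell}, gives
\begin{align*}
\int\log F\,d\pi&\le\theta^{-1}D(\pi\|\N(0,1))+\theta^{-1}\log\E F(Z_0+Z_1)^\theta\\
&\le\theta^{-1}D(\pi\|\N(0,1))+\E\log q(m|x+Z_0,u).
\end{align*}
Now average over $(M,U,X)$. The left side becomes $-H(M|X+Z,U)$, and the divergence becomes $I(Z;M,U,X)$. The last term becomes $\E\log q(M|X+Z_0,U)$, which is at most $-H(M|X+Z_0,U)$. Rearranging proves the lemma.
\end{IEEEproof}

{\it Proof of Theorem~\ref{thmConv}:}
Take any code of length $n$ and average power $P_n$. Define the virtual outputs $Y_{0i}=X_i+Z_{0i}$, where the $Z_{0i}\sim\N(0,1/\gamma)$ are independent of each other and of everything in the code. Write $Y_0^{>i}=(Y_{0,i+1},\ldots,Y_{0n})$ and $F_i=(\Mv,\Zv^{i-1})$. Note that $F_i$ determines $X_i$ and $\Yv^{i-1}$, and is independent of $\Zv_i$.

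Fix $j$ and let $U_i=(Y_j^{i-1},Y_0^{>i})$. Telescoping $I(M_j;Y_j^i,Y_0^{>i})$ over $i$ gives
\begin{multline*}
I(M_j;Y_j^n)-I(M_j;Y_0^n)\\
=\sum_{i=1}^n\big[I(M_j;Y_{ji}|U_i)-I(M_j;Y_{0i}|U_i)\big].
\end{multline*}
The virtual outputs are not fed back, so $Z_{0i}$ is independent of $(M_j,U_i,X_i,Z_{ji})$. By Lemma~\ref{lemRH}, the $i$-th term is at most $\theta^{-1}$ times
\[
I(Z_{ji};M_j,U_i,X_i)\le I(Z_{ji};F_i,Y_0^n)=I(Z_{ji};Y_0^n|F_i).
\]
The noises $Z_{1i},\ldots,Z_{ki}$ are independent given $F_i$, and the messages are independent. Summing over $j$ and using the chain rule, we get
\begin{align*}
\sum_{j=1}^kI(M_j;Y_j^n)&\le I(\Mv;Y_0^n)+\theta^{-1}\sum_{i=1}^nI(\Zv_i;Y_0^n|F_i)\\
&=I(\Mv;Y_0^n)+\theta^{-1}I(\Zv^n;Y_0^n|\Mv)\\
&\le\theta^{-1}I(\Mv,\Zv^n;Y_0^n)\\
&=\theta^{-1}I(X^n;Y_0^n)\le\theta^{-1}n\,\psi(\gamma P_n).
\end{align*}
Fano's inequality completes the proof. \hfill\IEEEQED

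\section{Many Receivers: Power Gain}\label{secGain}

The two bounds nearly coincide. Define
\[
\alpha(R):=\frac{e^{R-1/2}}{\sqrt{2R}},
\]
which increases from $1$ to $\infty$ on $[1/2,\infty)$. For $x\ge1$, let $R_0(x)$ be the solution $R\ge1/2$ of $\alpha(R)^2=x$, that is, the larger root of $e^{2R-1}=2Rx$.

\begin{thm}\label{thmMain}
For every $R\ge1/2$,
\[
\alpha(R)\le\sqrt{1+P^*(R)}\le\alpha(R)+1 .
\]
For every $P\ge3$,
\begin{equation}\label{capbounds}
R_0\big((\sqrt{1+P}-1)^2\big)\le C(P)\le R_0(1+P),
\end{equation}
and consequently $C(P)=R_0(P)+O(P^{-1/2})$ as $P\to\infty$.
\end{thm}
\begin{IEEEproof}
Write $\alpha=\alpha(R)$. Suppose that $C(P)\ge R>1/2$. Theorem~\ref{thmConv} with $\gamma=2R$ gives $e^{2R-1}\le1+2RP$, so $\alpha^2\le P+1/(2R)\le1+P$. For $R=1/2$ this last bound is trivial.

For the other direction, take $v=1/(\alpha\sqrt e)\le e^{-1/2}$. Then $(e^{2R}-1)/(2R)<e\alpha^2=v^{-2}$, so the right side of~\eqref{achP} is less than $\alpha^2(1+v)e^v$. The function $(1+v)e^v$ is convex, equals $1$ at $v=0$, and is less than $3$ at $v=e^{-1/2}$. It is therefore at most $1+2\sqrt e\,v$ on this interval. Thus~\eqref{achP} holds for
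\[
P=\alpha^2(1+2\sqrt e\,v)=(\alpha+1)^2-1,
\]
and Theorem~\ref{thmAch} gives $C(P)\ge R$ at this power.

These two statements prove the bounds on $P^*(R)$ and, on inverting $\alpha$, the bounds~\eqref{capbounds}. Finally, $R_0'(x)=R_0/((2R_0-1)x)=O(1/x)$, and both arguments in~\eqref{capbounds} are $P+O(\sqrt P)$.
\end{IEEEproof}

\begin{remark}
In terms of the lower real branch of the Lambert function, $R_0(P)=-\frac12W_{-1}(-1/(eP))$. With $\ell=1+\log P$, the expansion begins
\[
2C(P)=\ell+\log\ell+\frac{\log\ell}{\ell}+O\Big(\frac{\log^2\ell}{\ell^2}\Big),
\]
and Theorem~\ref{thmMain} determines all of its further terms.
\end{remark}

\subsection{Comparison with the LQG Code}

Following~\cite{AMF}, write a sum rate as $R=\psi(\phi P)$ and call $\phi$ the power gain. By~\cite[Theorem~2]{AMF}, the gain of the LQG code solves $(1+P\phi)^{k-1}=(1+P\phi(k-\phi)/k)^k$. Substituting $1+P\phi=e^{2R}$ gives
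\[
\phi_{\rm LQG}=\frac{k(1-e^{-2R/k})}{1-e^{-2R}},
\]
which increases to $2R/(1-e^{-2R})$ as $k\to\infty$. The infimum over $k$ of the power that the LQG code needs is therefore
\begin{equation}\label{PLQG}
P_{\rm LQG}(R)=\frac{(e^R-e^{-R})^2}{2R}.
\end{equation}
By~\cite{BSW}, no linear-feedback code needs less. Theorem~\ref{thmMain} shows that the optimal gain at sum rate $R$ is $2eR\,(1+O(\sqrt R\,e^{-R}))$, so
\[
\frac{P_{\rm LQG}(R)}{P^*(R)}=e\,\big(1+O(\sqrt R\,e^{-R})\big).
\]
With many receivers the LQG code is thus not optimal, and at high rates it loses $4.34$~dB. Apart from this one factor, it has the correct dependence on $R$. The factor can be read from~\eqref{achP}. Choosing a favorable group multiplies the variance to be corrected by $v$, while naming that group multiplies the power only by $e^{v-1}/v$. The product tends to $1/e$ as $v\to0$.

\subsection{Comparison with the AWGN Multiple Access Channel}

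Consider the $k$-sender AWGN multiple access channel (MAC) with feedback and power $P/k$ at each sender. It is observed in~\cite{AMF} that Kramer's code~\cite{Kramer} achieves on this channel the same sum rate as the LQG code does on the BC. Sula, Gastpar, and Kramer~\cite{SGK} proved that this rate is the sum capacity of the MAC, and its limit for many senders is studied in~\cite{Massive}. Hence~\eqref{PLQG} is the minimum total power of the symmetric MAC over all codes and all $k$. The two channels are dual without feedback~\cite{JVG} and under linear feedback~\cite{BSW}. With unrestricted feedback codes they are not: at high rates the MAC needs $e$ times the power of the BC.

\section{Conclusion}\label{secCon}

We have determined the sum capacity of the AWGN-BC with feedback, independent noises, and many receivers to within $O(P^{-1/2})$. The converse compares all receivers with a single virtual one. The code separates the control of each group from the channel input, chains the resulting corrections, and serves the groups whose noise was favorable. The minimum power is $e^{2R-1}/(2R)$ up to an exponentially small relative error, which is a factor $e$ below that of linear feedback.

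Two questions remain. One is the exact capacity at finite power, and in particular at low power, where the bounds given here are far apart. The other is how many receivers are really needed before nonlinear codes obtain the full factor $e$.

\appendices

\section{Proof of Lemma~\ref{lemSession}}\label{appSession}

The quantity $n_c\log|\Wc|-n_a\log2$ is an average over $\Omega$. Fix a value of $\Omega$ for which it is at least this average. Fano's inequality, applied on the event $\hat W_j\ne*$, gives
\[
H(W_j|\hat W_j)\le\Prob(\hat W_j\ne W_j)\log|\Wc|+\Prob(\hat W_j\ne*)\log2 .
\]
Hence $\sum_jI(W_j;\hat W_j)\ge n_c\log|\Wc|-n_a\log2$.

Now give each receiver an independent random codebook with entries drawn independently and uniformly from $\Wc$. Send the codewords of the $k$ messages through successive sessions, one symbol per session, using in each session only the feedback from that session. Averaged over the codebooks, the packets are independent and uniform across receivers and sessions. Receiver $j$ therefore sees a discrete memoryless channel from $W_j$ to $\hat W_j$, and its other codewords are independent of its output. By the usual random coding argument it decodes reliably at any rate below $I(W_j;\hat W_j)$ per session. A union bound over the $k$ receivers gives one good set of codebooks. The power constraint holds in every session, which completes the proof.

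\section{Proof of Lemma~\ref{lemFav}}\label{appFav}

The constants implied by $O(\cdot)$ below depend only on $K$, $R$, and $v$. Fix a regular state. Let $B$ be the $K\times n$ matrix with rows $\mv_0,\ldots,\mv_{K-1}$, and let $\Xi$ have rows $\zetav_0,\ldots,\zetav_{K-1}$. By~\eqref{modes}, the new modes are the rows of $a(B+\Xi)$. Regularity and $\|\mv_0\|\le\epsilon\sqrt n/2$ give
\begin{gather*}
J:=\tfrac1nBB^{\mathsf T}=\diag(\sigma_0^2,\ldots,\sigma_{K-1}^2)+O(\epsilon),\\
\tfrac1n\|\uv\|^2=V+O(\epsilon),\qquad \tfrac1nB\uv=O(\epsilon).
\end{gather*}
Let $D=\diag(\kappa_0,\ldots,\kappa_{K-1})$ and $\Sigma=\diag(\sigma_1^2,\ldots,\sigma_K^2)$, and define
\[
\Gamma:=a^{-2}\Sigma-(I-D)J(I-D).
\]
By~\eqref{Q1}, $\Gamma=\diag(\nu_0,\ldots,\nu_{K-1})+O(\epsilon)$, so $\Gamma$ is positive definite for small $\epsilon$. Let $\tilde{\Prob}$ be the law under which the columns of $\Xi+DB$ are independent $\N(0,\Gamma)$ vectors.

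Under $\tilde{\Prob}$, the normalized Gram matrix of the new modes has mean
\[
a^2\big((I-D)J(I-D)+\Gamma\big)=\Sigma .
\]
By~\eqref{invert}, $\zv_j=\Xi^{\mathsf T}g$ for some $g\in\{\pm1\}^K$. The mean of $\frac1n\|\uv-\zv_j\|^2$ under $\tilde{\Prob}$ is therefore
\begin{multline*}
\tfrac1n\|\uv+B^{\mathsf T}Dg\|^2+g^{\mathsf T}\Gamma g\\
=V+\sum_{\tau=0}^{K-1}(\kappa_\tau^2\sigma_\tau^2+\nu_\tau)+O(\epsilon)\le V+1+O(\epsilon),
\end{multline*}
where the inequality is~\eqref{Q2}. For small $\epsilon$ this is at most $V+1+\delta/2$. Each of these finitely many random quantities is a normalized sum over $n$ independent Gaussian columns and has variance $O(1/n)$. By Chebyshev's inequality, the event $\mathcal E$ that the noise is favorable satisfies $\tilde{\Prob}(\mathcal E)\to1$, uniformly over regular states and steps.

Under the true law $\Prob$, the entries of $\Xi$ are independent $\N(0,1/K)$ variables. Hence
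\begin{align*}
\tfrac1nD(\tilde{\Prob}\|\Prob)&=\tfrac12\big(K\tr(DJD)+K\tr\Gamma-K-\log\det(K\Gamma)\big)\\
&=\beta+O(\epsilon)
\end{align*}
by~\eqref{Q3}, and this is at most $\beta+\delta/2$ for small $\epsilon$. The data processing inequality gives
\[
D(\tilde{\Prob}\|\Prob)\ge\tilde{\Prob}(\mathcal E)\log\frac1{\Prob(\mathcal E)}-\log2 .
\]
It follows that $\Prob(\mathcal E)\ge e^{-n(\beta+\delta)}$ for all sufficiently large $n$.

\begin{thebibliography}{99}

\bibitem{Dueck} G.~Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Inf. Control}, vol.~46, 1980.

\bibitem{OL} L.~H. Ozarow and S.~K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{Kramer} G.~Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

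\bibitem{Elia} N.~Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol.~49, no.~9, 2004.

\bibitem{AMF} E.~Ardestanizadeh, P.~Minero, and M.~Franceschetti, ``LQG control approach to Gaussian broadcast channels with feedback,'' arXiv:1102.3214, 2011.

\bibitem{BSW} S.~Belhadj Amor, Y.~Steinberg, and M.~Wigger, ``MIMO MAC-BC duality with linear-feedback coding schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1404.2584.

\bibitem{SK} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, 1966.

\bibitem{GT} L.~Georgiadis and L.~Tassiulas, ``Broadcast erasure channel with feedback: Capacity and algorithms,'' in \emph{Proc. Workshop on Network Coding, Theory, and Applications}, 2009.

\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

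\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, 1976.

\bibitem{SW} O.~Shayevitz and M.~Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1012.6012.

\bibitem{VP} R.~Venkataramanan and S.~S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{WW} Y.~Wu and M.~Wigger, ``Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels,'' arXiv:1401.6219, 2014.

\bibitem{KH} R.~Knopp and P.~A. Humblet, ``Information capacity and power control in single-cell multiuser communications,'' in \emph{Proc. IEEE Int. Conf. Commun.}, 1995.

\bibitem{Follmer} H.~F\"ollmer, ``An entropy approach to the time reversal of diffusion processes,'' in \emph{Stochastic Differential Systems: Filtering and Control}. Springer, 1985.

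\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{GN} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{Borell} C.~Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.

\bibitem{LHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Beyond the blowing-up lemma: Sharp converses via reverse hypercontractivity,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

\bibitem{LO} J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303, 2018.

\bibitem{GLSW} M.~Gastpar, A.~Lapidoth, Y.~Steinberg, and M.~Wigger, ``Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1003.6082.

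\bibitem{SGK} E.~Sula, M.~Gastpar, and G.~Kramer, ``Sum-rate capacity for symmetric Gaussian multiple access channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1811.09525.

\bibitem{Massive} G.~Kramer, ``Feedback gains for Gaussian massive multiple-access channels,'' arXiv:2105.03901, 2021.

\bibitem{JVG} N.~Jindal, S.~Vishwanath, and A.~Goldsmith, ``On the duality of Gaussian multiple-access and broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\end{thebibliography}

\end{document}
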